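\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\subtitle}[1]{\medskip\noindent\textbf{#1\quad\textemdash\quad}}
\newcommand{\lo}{\multimap}
\newcommand{\cf}[1]{\mathsf{#1}}
\newcommand{\ty}[1]{\mathrm{#1}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\Let}[2]{\mathbf{let}\ #1=#2\ \mathbf{in}\ }
\newcommand{\bang}{\mathord{!}}
\newcommand{\rep}[1]{\llbracket #1\rrbracket}
\newcommand{\MALii}{\ensuremath{\mathbf{MAL}_2}}
\newcommand{\MALiii}{\ensuremath{\mathbf{MAL}_3}}
\newcommand{\MALw}{\ensuremath{\mathbf{MAL}\omega}}
\newcommand{\EALii}{\ensuremath{\mathbf{EAL}_2}}
\newcommand{\EALiii}{\ensuremath{\mathbf{EAL}_3}}
\newcommand{\EALw}{\ensuremath{\mathbf{EAL}\omega}}
\newcommand{\Nguyen}{Nguy\~{\^e}n}

\newcounter{counter}
\newdefinition{defn}[counter]{Definition}
\newdefinition{rmk}[counter]{Remark}
\newdefinition{rmks}[counter]{Remarks}
\newtheorem{lem}[counter]{Lemma}
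\newtheorem{prop}[counter]{Property}
\newtheorem{thm}[counter]{Theorem}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Higher-order quantifiers replace type fixpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without exponentials, second-order affine logic has finite models. For this
reason, the characterization of polynomial time in Elementary Affine Logic falls
to the regular languages when type fixpoints are removed. We show that this
finiteness stops at second order. Quantification over the single additional kind
$o\to o$ yields an infinite data type with no exponential and no fixpoint, and
restores the exact characterizations of \textbf{P} and \textbf{FP}. In the
higher-order system \MALw, a countdown on types yields one type that interprets
all of untyped affine combinatory logic with linear overhead. It follows that
every untyped decision program of depth two has a typed equivalent of the same
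weight, up to a constant factor, and that each polynomial degree of weight
corresponds exactly to a time class.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Light logics bound the running time of programs by restricting the exponential
modality of linear logic \cite{Girard}. They share a common core, the affine
$\lambda$-calculus, in which a term of size $n$ normalizes in at most $n$ steps.
Quantitative realizability \cite{DalLagoHofmann,Brunel} turns this into a
method: the core is interpreted once, and each modality is accounted for by a
monoid of resources. In Brunel's version \cite{Brunel} the core is \MALw, an
affine logic with quantifiers of all finite kinds. These quantifiers cost nothing
in his model, and he ends by asking what complexity should be attributed to them.

\subtitle{Type fixpoints} Baillot \cite{Baillot} proved that in Elementary Affine
Logic (\textbf{EAL}), the type $\bang\ty{Str}\lo\bang\bang\ty{Bool}$
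characterizes \textbf{P}. This was recast as a $\lambda$-calculus by Baillot, De
Benedetti and Ronchi Della Rocca \cite{BDR}, and \Nguyen\ \cite{NguyenEAL} added
that $\bang\ty{Str}\lo\bang\ty{Str}$ characterizes \textbf{FP}. These results,
like that of Brunel and Terui \cite{BrunelTerui}, extend the logic with
\emph{type fixpoints}. The computation takes place at a depth where exponentials
are of no use, and a recursive type is what stores the tape of a machine there.
Baillot asked whether this extension could be avoided.

\subtitle{Finite semantics} At second order it cannot. \Nguyen\
\cite{NguyenEAL} showed that without fixpoints,
$\bang\ty{Str}\lo\bang\bang\ty{Bool}$ captures only the \emph{regular} languages.
The reason is that exponential-free second-order logic, linear or affine, has
non-trivial finite models \cite{NguyenCoh} (see also \cite{NPST}). Although its
quantifiers are impredicative, each of its types holds a bounded amount of
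information.

\medskip
This paper answers Brunel's question from the point of view of expressive power.
Higher-order quantifiers add nothing to the cost of normalization, but they do
the work of type fixpoints in these characterizations.

\subtitle{An infinite type} We define a type of tapes with infinitely many
distinguishable inhabitants, using only $\lo$ and quantifiers of kinds $o$ and
$o\to o$ (Theorem \ref{thm:infinite}). Hence finite models disappear at the first
kind beyond second order. With this one extra kind and no fixpoint,
\textbf{EAL} captures exactly \textbf{P} and \textbf{FP} at the two types above
(Theorem \ref{thm:ptime}). The idea is to replace the equation $X=F(X)$, which has
no solution, by the equation $H\circ F=F\circ H$, which has all the iterates of
$F$ as solutions. We use two known facts about Leibniz equality: it acts as a type
cast \cite{Weirich,BaarsSwierstra}, and it can be contracted in a logic without
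contraction \cite{Grishin,Terui}.

\subtitle{A typed countdown} Brunel \cite{Brunel}, following Miquel
\cite{Miquel}, relates forcing to a machine that runs a program for a prescribed
number of steps. We implement such a countdown by closed terms of \MALw, with no
new instruction. It simulates tree-manipulating machines in real time (Theorem
\ref{thm:realtime}). From it we obtain a \emph{universal type} for untyped affine
combinatory logic (Theorem \ref{thm:universal}).

\subtitle{Elimination of fixpoints} The universal type allows us to translate any
decision program of depth two, whether typed with fixpoints or not typed at all,
into higher-order \textbf{EAL}. Its \emph{weight}, the quantity that bounds its
running time, grows by at most a constant factor (Theorem \ref{thm:elim}).
Moreover, typed programs of weight $O(n^d)$ capture exactly time $O(n^d)$ on tree
machines, for each $d\geq1$ (Theorem \ref{thm:degree}).

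\subtitle{Outline} Section \ref{sec:calculus} presents the affine calculus.
Section \ref{sec:tapes} builds the type of tapes, and Section \ref{sec:eal}
derives the characterization of polynomial time. Section \ref{sec:countdown} is
devoted to the countdown and its consequences.

\section{The calculus}\label{sec:calculus}

We only need implication and universal quantification. Our system is the
call-by-name fragment of the \MALw\ of \cite{Brunel}, written with
$\lambda$-terms, and we keep the same name for it.

\subsection{Terms and reduction}

Terms are those of the pure $\lambda$-calculus, and $=_\beta$ is
$\beta$-conversion. The size $|t|$ is the number of nodes of $t$. A term is
\emph{affine} if each bound variable occurs at most once. A $\beta$-step preserves
this property and decreases the size, so an affine term $t$ normalizes in at most
$|t|$ steps. We write $I=\lambda x.x$, and $t^m=\lambda x.t(\cdots(t\,x))$ with
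$m$ copies of $t$.

\subsection{Kinds and type constructors}

\begin{center}
\begin{tabular}{lrcl}
\textbf{Kinds} & $\kappa$ & $::=$ & $o\mid\iota\mid\kappa\to\kappa$\\
\textbf{Constructors} & $T,A,B$ & $::=$ &
 $X^\kappa\mid\lambda X^\kappa.T\mid T\,T'\mid A\lo B\mid\forall X^\kappa.A$\\
 & & & $\mid\mathbf 0\mid\mathbf s\mid\mathit{rec}_\kappa$
\end{tabular}
\end{center}
Constructors are simply typed by kinds, and \emph{types} are the constructors of
kind $o$. The connectives $\lo$ and $\forall$ build types from types. We have
$\mathbf 0:\iota$, $\mathbf s:\iota\to\iota$ and
$\mathit{rec}_\kappa:\kappa\to(\iota\to\kappa\to\kappa)\to\iota\to\kappa$.
Convertibility $\cong$ is the congruence generated by $\beta$, $\eta$ and
$$\mathit{rec}_\kappa\,T\,T'\,\mathbf 0\cong T,\qquad
\mathit{rec}_\kappa\,T\,T'\,(\mathbf s\,n)\cong
T'\,n\,(\mathit{rec}_\kappa\,T\,T'\,n).$$
We write $T\circ T'$ for $\lambda X.T(T'X)$.

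\subsection{Type system}

The rules are the following. In the application rule, $\Gamma$ and $\Gamma'$ have
disjoint domains.
\begin{gather*}
\dfrac{}{\Gamma,x:A\vdash x:A}\qquad
\dfrac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\lo B}\qquad
\dfrac{\Gamma\vdash t:A\lo B\quad\Gamma'\vdash u:A}{\Gamma,\Gamma'\vdash t\,u:B}
\\[1ex]
\dfrac{\Gamma\vdash t:A\quad X\notin FV(\Gamma)}{\Gamma\vdash t:\forall X^\kappa.A}
\qquad
\dfrac{\Gamma\vdash t:\forall X^\kappa.A\quad T:\kappa}{\Gamma\vdash t:A[T/X]}
\qquad
\dfrac{\Gamma\vdash t:A\quad A\cong B}{\Gamma\vdash t:B}
\end{gather*}
Every typable term is affine.

\begin{defn}
\MALii\ is the fragment whose only kind is $o$. \MALiii\ is the fragment whose
only kinds are $o$ and $o\to o$. Neither contains $\iota$ or the recursor.
\end{defn}

\subsection{Definable types}\label{subsec:definable}

\subtitle{Packages} For a possibly empty list $\vec X$ of variables, we set
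\begin{align*}
\exists\vec X.\,A_1\otimes\dots\otimes A_n&\;=\;
 \forall Y.(\forall\vec X.\,A_1\lo\dots\lo A_n\lo Y)\lo Y,\\
\tup{t_1,\dots,t_n}&\;=\;\lambda k.k\,t_1\dots t_n,\\
\bigl(\Let{\tup{x_1,\dots,x_n}}{t}u\bigr)&\;=\;t\,(\lambda x_1\dots x_n.u).
\end{align*}
The usual rules are derivable. A tuple has this type if each $t_i$ has type
$A_i[\vec T/\vec X]$, for some \emph{witnesses} $\vec T$. In a $\mathbf{let}$, the
variables $\vec X$ are fresh and $x_i:A_i$.

\subtitle{Finite types} A finite set $E=\{a_1,\dots,a_k\}$ is represented by
$[E]=\forall Y.Y\lo\dots\lo Y\lo Y$, with $k$ arguments. We identify $a_i$ with
$\lambda x_1\dots x_k.x_i$, and we set $\ty{Bool}=[\{\cf{true},\cf{false}\}]$.
Since $a_i\,t_1\dots t_k=_\beta t_i$, any function from a product of finite sets
to the closed terms of a given type is definable.

The branches of a case distinction may share variables. Indeed, we can abstract
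every branch over the shared variables and pass them once, after the branch has
been selected. We do this silently.

\subsection{Leibniz equality}

\begin{defn}
For $T,T':\kappa$, the type $T\doteq T'$ is $\forall P^{\kappa\to o}.P\,T\lo P\,T'$.
\end{defn}

\begin{prop}\label{prop:leibniz}$ $
\begin{enumerate}
\item If $T\cong T'$, then $\vdash I:T\doteq T'$.
\item If $\Gamma\vdash e:T\doteq T'$ and $\Phi:\kappa\to\kappa'$, then
$\Gamma\vdash e:\Phi\,T\doteq\Phi\,T'$.
\item The term $\cf{dup}_n=\lambda e.e\,\tup{I,\dots,I}$, with $n$ components, has
type
$$(T\doteq T')\lo(T\doteq T')\otimes\dots\otimes(T\doteq T'),$$
and $\cf{dup}_n\,I=_\beta\tup{I,\dots,I}$.
\end{enumerate}
For $\kappa=o$, the first and third points hold in \MALiii.
\end{prop}
\begin{proof}
The first point follows from the conversion rule. For the second, instantiate $P$
by $P\circ\Phi$ with $P$ fresh, and generalize. For the third, instantiate $P$ by
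$\lambda X.(T\doteq X)\otimes\dots\otimes(T\doteq X)$. \qed
\end{proof}

\section{An infinite type without exponentials}\label{sec:tapes}

This section takes place in \MALiii. We fix a finite alphabet $\Sigma$ containing
$0$, $1$ and a blank $\square$, and we set
$$F=\lambda Z.[\Sigma]\otimes Z.$$
A word of length $n$ followed by a tail of type $Z$ has type $H\,Z$, where $H$ is
the $n$-th iterate of $F$. To give all words the same type, we must hide $H$ behind
an existential quantifier. The difficulty is then to read a letter. If the tail is
chosen of type $F\,Z$, the whole sequence has type $H(F\,Z)$. It is therefore
enough to know that this type is also $F(H\,Z)$.

\subsection{Commutation}

\begin{defn}
For $C,H:o\to o$, we define the types
\begin{align*}
\ty{Id}(C,H)&=\forall Z.\,C(H(F\,Z))\lo C(H(F\,Z)),\\
\ty{Swap}(C,H)&=\forall Z.\,C(H(F\,Z))\lo C(F(H\,Z)),\\
\ty{Com}(C,H)&=\bigl(\ty{Id}(C,H)\doteq\ty{Swap}(C,H)\bigr).
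\end{align*}
We omit the argument $C$ when it is $\lambda Z.Z$.
\end{defn}

If $e:\ty{Com}(H)$, then $e\,I:\ty{Swap}(H)$, by instantiating $P$ with
$\lambda X.X$. The quantifier on $Z$ lies \emph{inside} the equality, so the copies
of $e$ made by $\cf{dup}_n$ can be used at different $Z$. The parameter $C$ serves
to pass from $H$ to $F\circ H$.

\begin{lem}\label{lem:com}
We have $\vdash I:\forall C.\ty{Com}(C,\lambda Z.Z)$. Moreover, if
$\Gamma\vdash e:\forall C.\ty{Com}(C,H)$, then
$\Gamma\vdash e:\forall C.\ty{Com}(C,F\circ H)$.
\end{lem}
\begin{proof}
For $H=\lambda Z.Z$, the two sides of the equality are convertible. For the second
claim, take $C$ fresh and instantiate the type of $e$ by $C\circ F$. Both
$\ty{Com}(C\circ F,H)$ and $\ty{Com}(C,F\circ H)$ are convertible to the equality
between
\begin{align*}
&\forall Z.\,C(F(H(F\,Z)))\lo C(F(H(F\,Z)))\\
\text{and}\quad&\forall Z.\,C(F(H(F\,Z)))\lo C(F(F(H\,Z))).
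\end{align*}
We conclude by conversion and generalization on $C$. \qed
\end{proof}

\subsection{Tapes and readers}

A tape is a word waiting for its tail, like Hughes's difference lists
\cite{Hughes}. A reader supplies a tail and consumes the resulting sequence.

\begin{defn}
For any type $R$, we set
\begin{align*}
\ty{Tape}&=\exists H.\,(\forall C.\ty{Com}(C,H))\otimes(\forall Z.Z\lo H\,Z),\\
\ty{Reader}(R)&=\forall H.\,\ty{Com}(H)\lo\exists Z.\,Z\otimes(H\,Z\lo R).
\end{align*}
We define five closed terms:
\begin{align*}
\cf{empty}&=\tup{I,I}\\
\cf{push}&=\lambda a\,s.\,\Let{\tup{e,p}}{s}\tup{e,\lambda z.\tup{a,p\,z}}\\
\cf{ret}&=\lambda r\,e.\,\tup{I,\lambda x.r}\\
\cf{next}&=\lambda g\,\rho\,e.\,\Let{\tup{e_1,e_2}}{\cf{dup}_2\,e}
  \Let{\tup{z,c}}{\rho\,e_1}\\
 &\qquad\qquad\bigl\langle\tup{\square,z},\
  \lambda x.\,\Let{\tup{a,y}}{e_2\,I\,x}g\,a\,(c\,y)\bigr\rangle\\
\cf{read}&=\lambda\rho\,s.\,\Let{\tup{e,p}}{s}\Let{\tup{z,c}}{\rho\,e}c\,(p\,z)
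\end{align*}
\end{defn}

\begin{prop}\label{prop:tapetypes}
In \MALiii, for every type $R$,
\begin{align*}
\cf{empty}&:\ty{Tape}\\
\cf{push}&:[\Sigma]\lo\ty{Tape}\lo\ty{Tape}\\
\cf{ret}&:R\lo\ty{Reader}(R)\\
\cf{next}&:([\Sigma]\lo R\lo R)\lo\ty{Reader}(R)\lo\ty{Reader}(R)\\
\cf{read}&:\ty{Reader}(R)\lo\ty{Tape}\lo R.
\end{align*}
\end{prop}
\begin{proof}
Each variable occurs at most once. We give the witnesses.
\begin{itemize}
\item For $\cf{empty}$, take $H=\lambda Z.Z$ and use Lemma \ref{lem:com}.
\item For $\cf{push}$, let $H$ be the variable obtained by opening $s$. The witness
is $F\circ H$. The first component is typed by Lemma \ref{lem:com}, and the second
has type $\forall Z.Z\lo F(H\,Z)$.
\item For $\cf{ret}$, take $Z=\forall Y.Y\lo Y$.
\item For $\cf{next}$, we have $e_1,e_2:\ty{Com}(H)$. Opening $\rho\,e_1$ gives
$z:Z$ and $c:H\,Z\lo R$. The witness is $F\,Z$, which is the type of
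$\tup{\square,z}$. If $x:H(F\,Z)$, then $e_2\,I\,x:F(H\,Z)$. So $a:[\Sigma]$,
$y:H\,Z$ and $g\,a\,(c\,y):R$.
\item For $\cf{read}$, instantiate $e$ by $C=\lambda Z.Z$, then $\rho$ by the $H$
obtained from $s$, and $p$ by the $Z$ obtained from $\rho\,e$. \qed
\end{itemize}
\end{proof}

For a word $u=a_1\dots a_n$ and a term $z$, we write
$$u\triangleright z=\tup{a_1,\tup{a_2,\dots\tup{a_n,z}\dots}},\qquad
\lfloor u\rfloor=\tup{I,\lambda z.u\triangleright z}.$$
We have $\cf{empty}=\lfloor\varepsilon\rfloor$ and
$\cf{push}\,a\,\lfloor u\rfloor=_\beta\lfloor au\rfloor$. The term
$\lfloor u\rfloor$ has type $\ty{Tape}$, with the $n$-th iterate of $F$ as witness.

\begin{lem}[Folding]\label{lem:fold}
Let $g$ and $r$ be terms, $u\in\Sigma^*$ and $m\in\mathbb N$. Let $b_1\dots b_m$ be
the prefix of length $m$ of $u\square^m$. Then
$$\cf{read}\,\bigl((\cf{next}\,g)^m(\cf{ret}\,r)\bigr)\,\lfloor u\rfloor
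\;=_\beta\;g\,b_1\,(g\,b_2\cdots(g\,b_m\,r)).$$
\end{lem}
\begin{proof}
Let $\rho_m=(\cf{next}\,g)^m(\cf{ret}\,r)$, and define
$$c_0=\lambda x.r,\qquad c_{m+1}=\lambda x.\,\Let{\tup{a,y}}{x}g\,a\,(c_m\,y).$$
Since $\cf{dup}_2\,I=_\beta\tup{I,I}$ and $I\,I\,x=_\beta x$, an induction on $m$
gives $\rho_m\,I=_\beta\tup{\square^m\triangleright I,\,c_m}$. Hence
$\cf{read}\,\rho_m\,\lfloor u\rfloor=_\beta c_m\,(u\square^m\triangleright I)$. We
conclude by applying $m$ times the equation
$c_{j+1}\tup{b,y}=_\beta g\,b\,(c_j\,y)$. \qed
\end{proof}

We say that closed terms $t,t':A$ are \emph{separable} if some closed term of type
$A\lo\ty{Bool}$ sends one of them to $\cf{true}$ and the other to $\cf{false}$.

\begin{thm}\label{thm:infinite}
In \MALiii, the closed type $\ty{Tape}$ has infinitely many pairwise separable
inhabitants.
\end{thm}
\begin{proof}
Let $g:[\Sigma]\lo\ty{Bool}\lo\ty{Bool}$ be such that $g\,a\,b$ is $b$ if $a=1$,
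and $\cf{false}$ otherwise. By Lemma \ref{lem:fold}, the closed term
$\cf{read}\,((\cf{next}\,g)^m(\cf{ret}\,\cf{true}))$ sends $\lfloor1^n\rfloor$ to
$\cf{true}$ if $n\geq m$, and to $\cf{false}$ otherwise. \qed
\end{proof}

\begin{rmks}$ $
\begin{enumerate}
\item Any model that distinguishes the two Booleans must distinguish separable
terms. So \MALiii\ has no non-trivial finite model, whereas \MALii\ has one
\cite{NguyenCoh}.
\item Weakening is not responsible for this. Take the letters $1$ and $\square$ to
be the linear Booleans of Mairson and Terui \cite{MairsonTerui}. They have a linear
conjunction, and a linear eraser $\cf{del}$ with values in $\forall Y.Y\lo Y$. Add
to tapes a component $d:\forall Z.H\,Z\lo Z$. It is $I$ in $\cf{empty}$, and
$\cf{push}$ replaces it by $\lambda x.\Let{\tup{b,y}}{x}\cf{del}\,b\,(d\,y)$. Let
$\cf{read}$ and $\cf{next}$ hand $d$ on to $\rho$, and redefine $\cf{ret}$ as
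$\lambda r\,e\,d.\tup{I,\lambda x.d\,x\,(e\,r)}$, where $e$ is used with
$P=\lambda X.R$. Every variable now occurs exactly once, and the same proof applies.
\end{enumerate}
\end{rmks}

\subsection{Sweeping a tape}\label{subsec:sweep}

A \emph{local rule} is a function $\delta:\Sigma^3\to\Sigma$ such that
$\delta(\square,\square,\square)=\square$. It maps an infinite sequence
$b=b_1b_2\dots$ to the sequence $b'$ given by $b'_i=\delta(b_{i-1},b_i,b_{i+1})$,
where $b_0=\square$. A word $u$ \emph{represents} $b$ if
$b=u\square\square\dots$

\begin{lem}\label{lem:sweep}
For each local rule, there are a closed type $S$ and closed terms
$\cf{grow}:S\lo S$ and $\cf{sweep}:(S\lo S)\lo\ty{Tape}\lo\ty{Tape}$ with the
following property. If $u$ represents $b$, and $b_i=\square$ for all $i>m$, then
$\cf{sweep}\;\cf{grow}^m\,\lfloor u\rfloor=_\beta\lfloor u'\rfloor$ for some $u'$
representing $b'$.
\end{lem}
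\begin{proof}
Let $R=[\Sigma]\otimes[\Sigma]\otimes\ty{Tape}$ and $S=\ty{Reader}(R)$. By cases on
three letters, we define a closed term $g:[\Sigma]\lo R\lo R$ such that
$$g\,a_1\,\tup{a_2,a_3,s}=_\beta
\tup{a_1,\,a_2,\,\cf{push}\;\delta(a_1,a_2,a_3)\;s}.$$
We set $r=\tup{\square,\square,\cf{empty}}$, $\cf{grow}=\cf{next}\,g$ and
$$\cf{sweep}=\lambda h\,s.\,
\Let{\tup{x,y,s'}}{g\,\square\,(\cf{read}\,(h\,(\cf{ret}\,r))\,s)}s'.$$
Note that $r=\tup{b_{m+1},b_{m+2},\lfloor\varepsilon\rfloor}$. By downward
induction on $i$, from $m$ to $0$,
$$g\,b_i\,(\cdots(g\,b_m\,r))=_\beta
\tup{b_i,\,b_{i+1},\,\lfloor b'_{i+1}\dots b'_{m+1}\rfloor}.$$
By Lemma \ref{lem:fold} and the case $i=0$, we obtain $u'=b'_1\dots b'_{m+1}$. It
represents $b'$, because $b'_i=\square$ for $i>m+1$. \qed
\end{proof}

\section{Extending the calculus: Elementary Affine Logic}\label{sec:eal}

The types of Lemma \ref{lem:sweep} do not depend on $m$. To run a Turing machine,
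all that is missing is a way to iterate affine terms, and the elementary modality
provides it.

\subsection{The elementary calculus}

We use the calculus of \cite{BDR}, as presented in \cite{NguyenEAL}. Terms are
extended with abstractions $\lambda\bang x.t$ and \emph{boxes} $\bang t$, and
reduction with the rule $(\lambda\bang x.t)\,\bang u\to t[u/x]$. We write
$\Let{\bang x}{u}t$ for $(\lambda\bang x.t)\,u$, and we still write $=_\beta$ for
conversion.

Types are now $\sigma,\tau::=A\mid\bang\sigma$, where $A$ is a constructor of kind
$o$. The grammar of constructors allows $\sigma\lo\tau$ in place of $A\lo B$.
Judgments have the form $\Gamma\mid\Delta\mid\Theta\vdash t:\sigma$, where $\Gamma$
contains only constructors of kind $o$. The previous rules are kept, with $\Delta$
and $\Theta$ shared by all premises and the conclusion. The argument of an
application, and the result of an application or abstraction, may have any type
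$\sigma$. There are three new rules:
\begin{gather*}
\dfrac{}{\Gamma\mid\Delta\mid\Theta,x:\sigma\vdash x:\sigma}\qquad
\dfrac{\Gamma\mid\Delta,x:\bang\sigma\mid\Theta\vdash t:\tau}
 {\Gamma\mid\Delta\mid\Theta\vdash\lambda\bang x.t:\bang\sigma\lo\tau}\\[1ex]
\dfrac{\emptyset\mid\emptyset\mid\Theta\vdash t:\sigma}
 {\Gamma\mid\bang\Theta,\Delta\mid\Theta'\vdash\bang t:\bang\sigma}
\end{gather*}
According to the kinds allowed, we obtain \EALii, \EALiii\ and \EALw. None of them
has type fixpoints. (In \cite{BDR,NguyenEAL}, the body of a quantifier must be an
implication or a quantified type. All our types satisfy this condition.)

A binary word $w=w_1\dots w_n$ is encoded by
\begin{align*}
\overline w&=\lambda\bang f_0.\lambda\bang f_1.
 \bang(\lambda x.f_{w_1}(\cdots(f_{w_n}x))),\\
\text{of type}\quad\ty{Str}&=
 \forall Y.\,\bang(Y\lo Y)\lo\bang(Y\lo Y)\lo\bang(Y\lo Y).
\end{align*}

\begin{defn}
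A closed term $t$ \emph{decides} a language $L$ if $t\,\bang\overline w$ reduces to
$\bang\bang\cf{true}$ for $w\in L$, and to $\bang\bang\cf{false}$ for $w\notin L$.
It \emph{computes} a function $\varphi$ if $t\,\bang\overline w$ reduces to
$\bang\overline{\varphi(w)}$ for all $w$.
\end{defn}

The \emph{depth} of a node, or of a redex, is the number of boxes around it. A term
is \emph{stratified} if it satisfies two conditions. In each subterm $\lambda x.u$,
the variable $x$ occurs at most once in $u$, and at depth $0$. In each subterm
$\lambda\bang x.u$, all occurrences of $x$ in $u$ are at depth $1$.

Typable terms are stratified, with or without fixpoints. Indeed, by induction on
derivations, the variables of $\Gamma$ occur at most once and at depth $0$, those of
$\Theta$ occur at depth $0$, and those of $\Delta$ at depth $1$. The following
facts are standard \cite{BDR}. We call \emph{shallow} the nodes and the reduction
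steps of depth at most $1$.

\begin{prop}\label{prop:strat}
On stratified terms:
\begin{enumerate}
\item Reduction preserves stratification and the depth of every node it copies or
moves.
\item A step at depth $i$ decreases the number of nodes of depth $i$. It changes no
node, and creates no redex, at a smaller depth.
\item Reduction is confluent. Shallow reduction is terminating and confluent.
\end{enumerate}
\end{prop}
\begin{proof}
The first two points are read off the two reduction rules. These rules are
left-linear and do not overlap, so the system is orthogonal, hence confluent.
Shallow reduction is locally confluent by the first point. It terminates because
the pair of the numbers of nodes at depths $0$ and $1$ decreases
lexicographically. \qed
\end{proof}

\subsection{The affine residue of a program}

\begin{defn}[Weight]
Let $t$ be closed and stratified. Its \emph{weight} $\|t\|_w$ on the word $w$ is
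the number of nodes of depth $2$ in the shallow normal form of
$t\,\bang\overline w$.
\end{defn}

The weight is the size of the affine computation that remains once all copies have
been made. To describe this computation uniformly in $w$, we add to the syntax a
binary symbol $W(u_0,u_1)$, with no reduction rule. The \emph{expansion} $s^w$ of a
term $s$ commutes with all other constructs, and is defined on $W$ by
$$W(u_0,u_1)^w=\lambda x.u_{w_1}^w(\cdots(u_{w_n}^w\,x)).$$

\begin{lem}\label{lem:residue}
Let $t$ be a closed stratified term that decides a language. There is a closed
affine $\lambda$-term $E$ with the symbol $W$, in which all arguments of $W$ are
closed, such that for every $w$:
\begin{enumerate}
\item $E^w$ is affine, and $\|t\|_w\leq|E^w|\leq2\|t\|_w$;
\item $E^w$ reduces to the Boolean returned by $t$ on $w$.
\end{enumerate}
If $t$ computes a function $\varphi$, the same holds with two changes. The term $E$
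and the arguments of $W$ may contain the free variables $f_0,f_1$, and $E^w$ reduces
to the content of the box of $\overline{\varphi(w)}$.
\end{lem}
\begin{proof}
Let $\gamma=\lambda\bang f_0.\lambda\bang f_1.\bang W(f_0,f_1)$, so that
$\gamma^w=\overline w$. Let $s$ be the shallow normal form of $t\,\bang\gamma$.

Throughout this reduction, each $W$ is at depth $2$, and the free variables of its
arguments are bound by $\lambda\bang$ nodes of depth $1$. This is true initially.
The only shallow steps that modify these arguments replace such a variable by the
content of a box of depth $1$. By stratification, the free variables of that content
are again bound by $\lambda\bang$ nodes of depth $1$.

It follows that expansion preserves stratification. It also commutes with
substitution and leaves shallow nodes unchanged. Hence $s^w$ is the shallow normal
form of $t\,\bang\overline w$. By Property \ref{prop:strat}, $s^w$ reduces to the
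normal form of $t\,\bang\overline w$, and has the same shallow nodes. So $s$ is
$\bang\bang E'$ in the case of a language, and
$\bang(\lambda\bang f_0.\lambda\bang f_1.\bang E')$ in the case of a function.

We now truncate $E'$, as in \cite{NguyenEAL}. Let $E$ be obtained from $E'$ by
replacing each outermost box by $I$, and each remaining $\lambda\bang x$ by
$\lambda x$. Such an $x$ no longer occurs. Truncation commutes with expansion,
which gives the first point. It turns a step at depth $2$ into a $\beta$-step and
erases deeper steps, which gives the second. \qed
\end{proof}

\subsection{Polynomial time}\label{subsec:ptime}

We need polynomially many iterations of an affine term. Suppose that $v:\ty{Str}$
belongs to $\Theta$ and that $s:\bang(A\lo A)$. Then the term
$$\cf{it}(s)\;=\;\Let{\bang f}{s}\Let{\bang h}{v\;\bang f\;\bang f}
\bang(\lambda x.f(f(h\,x)))$$
also has type $\bang(A\lo A)$. Let $\cf{it}_d$ be this construction repeated $d$
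times. If $|w|=n$, then
\begin{equation}\label{eq:it}
\cf{it}_d(\bang g)[\overline w/v]\;=_\beta\;\bang(g^m),
\qquad\text{where }m=(n+2)^d.
\end{equation}

\begin{thm}\label{thm:ptime}
In \EALiii, the closed terms of type $\bang\ty{Str}\lo\bang\bang\ty{Bool}$ decide
exactly the languages of $\mathbf P$, and those of type
$\bang\ty{Str}\lo\bang\ty{Str}$ compute exactly the functions of $\mathbf{FP}$. The
same holds in \EALw.
\end{thm}
\begin{proof}
\emph{Soundness.} This direction does not depend on types, and is essentially that
of \cite{Baillot,BDR}. For the fixed term $E$ of Lemma \ref{lem:residue}, the term
$E^w$ has polynomial size and can be written down in polynomial time. Being affine,
it is normalized in polynomial time.

\emph{Completeness.} Let $\varphi\in\mathbf{FP}$. It is computed in polynomial time
$T(n)$ by a machine with a single one-way infinite tape, whose first cell holds an
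end marker. We record the state in the scanned cell. A step of the machine is then a
local rule on a suitable alphabet $\Sigma$. We may assume that the initial
configuration is represented by $a_{\mathrm{in}}w$. We may also assume that the
final one is represented by $a_{\mathrm{out}}\varphi(w)$ and is fixed by the rule,
where $a_{\mathrm{out}}\notin\{0,1\}$.

Choose $d$ such that $m=(n+2)^d\geq n+1+T(n)$ for all $n$. All configurations are
then blank beyond cell $m$. Let $\cf{grow}$ and $\cf{sweep}$ be given by Lemma
\ref{lem:sweep}. Given $f_0,f_1:Y\lo Y$, let $\cf{emit}:[\Sigma]\lo Y\lo Y$ be the
case distinction that returns $f_0$ on $0$, $f_1$ on $1$, and $I$ on every other
letter. We define
\begin{align*}
t=\lambda\bang v.\,\bang\bigl(\lambda\bang f_0.\lambda\bang f_1.\;
 &\Let{\bang l}{v\;\bang(\cf{push}\,0)\;\bang(\cf{push}\,1)}\\
 &\Let{\bang h}{\cf{it}_d(\bang\cf{grow})}\\
 &\Let{\bang k}{\cf{it}_d(\bang(\cf{sweep}\,h))}\\
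 &\Let{\bang j}{\cf{it}_d(\bang(\cf{next}\,\cf{emit}))}\\
 &\bang(\lambda x.\,\cf{read}\,(j\,(\cf{ret}\,x))\,
   (k\,(\cf{push}\,a_{\mathrm{in}}\,(l\,\cf{empty}))))\bigr).
\end{align*}
Inside the outer box, $v$ belongs to $\Theta$. The four $\mathbf{let}$ lines use it
at the types $\ty{Tape}$, $S$, $\ty{Tape}$ and $\ty{Reader}(Y)$ respectively. The
last box has type $\bang(Y\lo Y)$. Generalizing $Y$ inside the outer box, we obtain
$t:\bang\ty{Str}\lo\bang\ty{Str}$.

We now evaluate $t\,\bang\overline w$, using (\ref{eq:it}). The argument of $k$ is
$\lfloor a_{\mathrm{in}}w\rfloor$, and $k$ is $(\cf{sweep}\;\cf{grow}^m)^m$. By Lemma
\ref{lem:sweep}, it returns a tape representing the final configuration. By Lemma
\ref{lem:fold}, the content of the last box is then convertible to
$\lambda x.f_{y_1}(\cdots(f_{y_\ell}\,x))$, where $y_1\dots y_\ell=\varphi(w)$. By
confluence, $t\,\bang\overline w$ reduces to $\bang\overline{\varphi(w)}$.

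Finally, let $L\in\mathbf P$ and let $t$ compute its characteristic function. Then
$L$ is decided by
\begin{multline*}
\lambda\bang v.\,\Let{\bang y}{t\,\bang v}\\
\bang\bigl(\Let{\bang h}{y\;\bang(\lambda x.\cf{false})\;\bang(\lambda x.\cf{true})}
\bang(h\,\cf{false})\bigr),
\end{multline*}
which has type $\bang\ty{Str}\lo\bang\bang\ty{Bool}$. \qed
\end{proof}

\begin{rmk}
By \cite[Theorem 1.5]{NguyenEAL}, the second-order terms of type
$\bang\ty{Str}\lo\bang\bang\ty{Bool}$ decide exactly the regular languages. So the
kind $o\to o$ takes this type from the regular languages to $\mathbf P$, and no
further kind adds a language.
\end{rmk}

\section{A typed countdown}\label{sec:countdown}

The previous simulation spends a whole sweep on each step of a machine. We now show
that in \MALw\ the overhead can be made constant, even with respect to untyped
programs. We proceed as follows:
\begin{enumerate}
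\item We define machines that manipulate trees without copying them.
\item We define \emph{conditions}. A condition describes a type of trees that can be
built freely, but opened only a bounded number of times.
\item We hide the condition behind a quantifier. This gives a fixed type of
countdowns, with a closed term that adds one step.
\item We apply this to a machine that evaluates untyped affine combinators.
\end{enumerate}
Describing data only to the depth that the remaining steps can inspect is the idea
of step-indexing \cite{AppelMcAllester}. Here the index is not part of a model. It is
a pair of constructors of the logic, passed along like a forcing condition
\cite{Miquel,Brunel}.

\subsection{Tree machines}

Let $\Lambda$ be a finite set of labels containing $\cf{nil}$. \emph{Trees} are given
by $\theta::=a\mid\theta\cdot\theta$, with $a\in\Lambda$.

\begin{defn}[Tree machine]
A \emph{tree machine} has a finite set $Q$ of states, an initial state $q_0$, and $r$
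registers holding trees. For each $q\in Q$ and each choice of patterns
$\pi_i\in\Lambda\cup\{x_i\cdot y_i\}$, it has exactly one rule
$$(q,\pi_1,\dots,\pi_r)\;\longrightarrow\;(q',\theta_1,\dots,\theta_r).$$
The $\theta_j$ are trees over $\Lambda$ and the variables of the left-hand side. Each
variable occurs at most once in the whole right-hand side. On input $\theta$, the
machine starts from $(q_0,\theta,\cf{nil},\dots,\cf{nil})$.
\end{defn}

A rule can keep or move the whole content of a register, by repeating its pattern. To
decide a language, a machine receives $w$ as the list
$w_1\cdot(\cdots(w_n\cdot\cf{nil}))$, and answers by entering one of two states that
it never leaves. Tree machines simulate multitape Turing machines step for step, with
two lists for each tape.

\subsection{Conditions}

We need a kind that can store pairs of its own elements. This is our only use of
$\iota$ and of the recursor.

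\begin{lem}\label{lem:pairing}
Let $\nu=(\iota\to\iota)\to o$. There are closed constructors
$\mathit{pair}:\nu\to\nu\to\nu$, $\mathit{fst},\mathit{snd}:\nu\to\nu$,
$\mathit{cst}:o\to\nu$ and $\mathit{val}:\nu\to o$ such that, for variables $y,z,X$,
$$\mathit{fst}\,(\mathit{pair}\,y\,z)\cong y,\qquad
\mathit{snd}\,(\mathit{pair}\,y\,z)\cong z,\qquad
\mathit{val}\,(\mathit{cst}\,X)\cong X.$$
\end{lem}
\begin{proof}
For $i:\iota$ and $\alpha:\iota\to\iota$, write
$i::\alpha$ for $\mathit{rec}_\iota\,i\,(\lambda n\,m.\alpha\,n)$, and
$\mathit{tl}\,\alpha$ for $\lambda n.\alpha(\mathbf s\,n)$. We have
$(i::\alpha)\,\mathbf 0\cong i$ and
$\mathit{tl}\,(i::\alpha)\cong\lambda n.\alpha\,n\cong\alpha$. We set
\begin{gather*}
\mathit{pair}=\lambda y\,z\,\alpha.\,\mathit{rec}_o\,(y\,(\mathit{tl}\,\alpha))\,
 (\lambda n\,X.\,z\,(\mathit{tl}\,\alpha))\,(\alpha\,\mathbf 0),\\
\mathit{fst}=\lambda z\,\alpha.\,z\,(\mathbf 0::\alpha),\qquad
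\mathit{snd}=\lambda z\,\alpha.\,z\,(\mathbf s\,\mathbf 0::\alpha),\\
\mathit{cst}=\lambda X\,\alpha.X,\qquad
\mathit{val}=\lambda z.\,z\,(\lambda n.n).
\end{gather*}
Then $\mathit{fst}\,(\mathit{pair}\,y\,z)\cong\lambda\alpha.y\,\alpha\cong y$ and
$\mathit{snd}\,(\mathit{pair}\,y\,z)\cong\lambda\alpha.z\,\alpha\cong z$. The last
equation is a $\beta$-conversion. \qed
\end{proof}

We abbreviate $\mathit{fst}\,z$ and $\mathit{snd}\,z$ to $z_{(1)}$ and $z_{(2)}$. One
layer of a tree is described by
$$N\,X\,Y=\forall R.\,([\Lambda]\lo R)\lo(X\lo Y\lo R)\lo R.$$
Its constructors are $\cf{leaf}=\lambda a\,f\,g.f\,a$ and
$\cf{node}=\lambda x\,x'f\,g.g\,x\,x'$. They give the Scott encoding of trees:
$\lceil a\rceil=\cf{leaf}\,a$ and
$\lceil\theta\cdot\theta'\rceil=\cf{node}\,\lceil\theta\rceil\,\lceil\theta'\rceil$.

\begin{defn}[Condition]
A \emph{condition} is a pair $p=(G,M)$, with $G:\nu\to o$ and $M:\nu\to\nu\to\nu$. We
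associate two types with it:
\begin{align*}
\ty{Cl}(p)&=\bigl(\lambda y\,z.\,N\,(G\,y)\,(G\,z)\bigr)\doteq
 \bigl(\lambda y\,z.\,G\,(M\,y\,z)\bigr),\\
\ty D(p)&=\exists z.\,G\,z.
\end{align*}
The initial condition $p_0$ and the successor $p^+=(G^+,M^+)$ of $p$ are given by
\begin{align*}
p_0&=\bigl(\mathit{val},\ \lambda y\,z.\,
 \mathit{cst}\,(N\,(\mathit{val}\,y)\,(\mathit{val}\,z))\bigr),\\
G^+&=\lambda z.\,N\,(G\,z_{(1)})\,(G\,z_{(2)}),\\
M^+&=\lambda y\,z.\,\mathit{pair}\,(M\,y_{(1)}\,y_{(2)})\,(M\,z_{(1)}\,z_{(2)}).
\end{align*}
Quantification on $p$ stands for quantification on $G$ and $M$.
\end{defn}

The type $\ty{Cl}(p)$ says that the family $G$ is closed under $N$. It plays the role
that commutation had in Section \ref{sec:tapes}.

\begin{lem}\label{lem:closure}
We have $\vdash I:\ty{Cl}(p_0)$. If $\Gamma\vdash e:\ty{Cl}(p)$, then
$\Gamma\vdash e:\ty{Cl}(p^+)$.
\end{lem}
\begin{proof}
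The two sides of $\ty{Cl}(p_0)$ are convertible by Lemma \ref{lem:pairing}. For the
second claim, we apply Property \ref{prop:leibniz} with
$$\Phi=\lambda V^{\nu\to\nu\to o}.\lambda y\,z.\;
N\,(V\,y_{(1)}\,y_{(2)})\,(V\,z_{(1)}\,z_{(2)}).$$
It sends the left side of $\ty{Cl}(p)$ to $\lambda y\,z.N\,(G^+y)\,(G^+z)$. It sends
the right side to
$$\lambda y\,z.\,N\,\bigl(G\,(M\,y_{(1)}\,y_{(2)})\bigr)\,
\bigl(G\,(M\,z_{(1)}\,z_{(2)})\bigr),$$
which is convertible to $\lambda y\,z.G^+(M^+y\,z)$ by Lemma \ref{lem:pairing}. \qed
\end{proof}

We write $\rep\theta$ for the one-component package $\tup{\lceil\theta\rceil}$.

\begin{lem}\label{lem:treeops}
There are closed terms which have, for every condition $p$, the types
\begin{align*}
\cf{mkleaf}&:\ty{Cl}(p)\lo[\Lambda]\lo\ty D(p)\\
\cf{mknode}&:\ty{Cl}(p)\lo\ty D(p)\lo\ty D(p)\lo\ty D(p)\\
\cf{open}&:\ty D(p^+)\lo N\,(\ty D(p))\,(\ty D(p)),
\end{align*}
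and which satisfy
\begin{align*}
\cf{mkleaf}\,I\,a&=_\beta\rep a,&
\cf{open}\,\rep a\,f\,g&=_\beta f\,a,\\
\cf{mknode}\,I\,\rep\theta\,\rep{\theta'}&=_\beta\rep{\theta\cdot\theta'},&
\cf{open}\,\rep{\theta\cdot\theta'}\,f\,g&=_\beta g\,\rep\theta\,\rep{\theta'}.
\end{align*}
\end{lem}
\begin{proof}
We take
\begin{align*}
\cf{mkleaf}&=\lambda e\,a.\,\tup{e\,(\cf{leaf}\,a)},\\
\cf{mknode}&=\lambda e\,u\,u'.\,\Let{\tup x}{u}\Let{\tup{x'}}{u'}
 \tup{e\,(\cf{node}\,x\,x')},\\
\cf{open}&=\lambda u\,f\,g.\,\Let{\tup x}{u}
 x\,f\,(\lambda x_1x_2.\,g\,\tup{x_1}\,\tup{x_2}).
\end{align*}
Instantiating $P$ by $\lambda V.V\,y\,z$ gives
$e:N\,(G\,y)\,(G\,z)\lo G\,(M\,y\,z)$. This types $\cf{mknode}$, with $x:G\,y$,
$x':G\,z$ and witness $M\,y\,z$. It also types $\cf{mkleaf}$, with any closed $y$ and
$z$. In $\cf{open}$ we have $x:G^+z$, hence $x_i:G\,z_{(i)}$ and
$\tup{x_i}:\ty D(p)$. The equations follow by reduction. \qed
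\end{proof}

\subsection{Running a machine}

We fix a tree machine, and set
$\ty{Cfg}(p)=[Q]\otimes\ty D(p)\otimes\dots\otimes\ty D(p)$, with $r$ copies of
$\ty D(p)$. A configuration $c=(q,\theta_1,\dots,\theta_r)$ is encoded by
$\rep c=\tup{q,\rep{\theta_1},\dots,\rep{\theta_r}}$.

\begin{lem}\label{lem:step}
There is a closed term
$\cf{step}:\forall p.\,\ty{Cl}(p)\lo\ty{Cfg}(p^+)\lo\ty{Cfg}(p)$ such that
$\cf{step}\,I\,\rep c=_\beta\rep{c'}$ whenever the machine goes from $c$ to $c'$ in one
step.
\end{lem}
\begin{proof}
Given $e:\ty{Cl}(p)$ and a configuration, we distinguish cases on the state. We then
apply $\cf{open}$ to each register in turn, and distinguish cases on the label when a
leaf is found. Shared variables are passed to the branches as in Subsection
\ref{subsec:definable}. This gives a finite tree of cases, with one branch for each
rule.

In the branch of a rule, we hold $e$ and the variables of its left-hand side, which have
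type $\ty D(p)$. We use $\cf{dup}_n$ to make one copy of $e$ for each label and each
binary node of the right-hand side. We then build the $\theta_j$ with $\cf{mkleaf}$ and
$\cf{mknode}$, and tuple them with $q'$. No variable is used twice, by the definition of
a rule. The equation follows from Lemma \ref{lem:treeops}, since all copies of $I$ are
$I$. \qed
\end{proof}

Trees are defined at every condition, whereas a countdown chooses its own:
$$\ty{Tree}=\forall p.\,\ty{Cl}(p)\lo\ty D(p),\qquad
\ty{Count}=\exists p.\,\ty{Cl}(p)\otimes(\ty{Cfg}(p)\lo[Q]).$$
Both types are closed. We define
\begin{align*}
\cf{lf}&=\lambda a\,e.\,\cf{mkleaf}\,e\,a\\
\cf{nd}&=\lambda t\,t'e.\,\Let{\tup{e_1,e_2,e_3}}{\cf{dup}_3\,e}
 \cf{mknode}\,e_1\,(t\,e_2)\,(t'e_3)\\
\cf{stop}&=\tup{I,\ \lambda c.\,\Let{\tup{q,u_1,\dots,u_r}}{c}q}\\
\cf{tick}&=\lambda j.\,\Let{\tup{e,k}}{j}\Let{\tup{e_1,e_2}}{\cf{dup}_2\,e}
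 \tup{e_1,\ \lambda c.\,k\,(\cf{step}\,e_2\,c)}\\
\cf{exec}&=\lambda t\,j.\,\Let{\tup{e,k}}{j}\Let{\tup{e_1,\dots,e_r}}{\cf{dup}_r\,e}\\
 &\qquad\qquad k\,\tup{q_0,\ t\,e_1,\ \cf{lf}\,\cf{nil}\,e_2,\ \dots,\
 \cf{lf}\,\cf{nil}\,e_r}.
\end{align*}
For a tree $\theta$, let $\theta^\bullet$ be given by $a^\bullet=\cf{lf}\,a$ and
$(\theta\cdot\theta')^\bullet=\cf{nd}\,\theta^\bullet\,\theta'^\bullet$.

\begin{thm}[Real-time simulation]\label{thm:realtime}
In \MALw, we have
\begin{gather*}
\cf{lf}:[\Lambda]\lo\ty{Tree},\qquad
\cf{nd}:\ty{Tree}\lo\ty{Tree}\lo\ty{Tree},\\
\cf{stop}:\ty{Count},\qquad\cf{tick}:\ty{Count}\lo\ty{Count},\qquad
\cf{exec}:\ty{Tree}\lo\ty{Count}\lo[Q].
\end{gather*}
For all $\theta$ and $m$, the term $\cf{exec}\,\theta^\bullet\,(\cf{tick}^m\,\cf{stop})$
reduces, in $O(|\theta|+m)$ steps, to the state of the machine after $m$ steps on input
$\theta$.
\end{thm}
\begin{proof}
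The witness for $\cf{stop}$ is $p_0$. For $\cf{tick}$, let $p$ be the condition obtained
by opening $j$. The witness is $p^+$. Indeed $e_1:\ty{Cl}(p^+)$ by Lemma
\ref{lem:closure}, and $\cf{step}\,e_2:\ty{Cfg}(p^+)\lo\ty{Cfg}(p)$. In $\cf{exec}$, all
trees are instantiated at the condition obtained from $j$. The types of $\cf{lf}$ and
$\cf{nd}$ come from Lemma \ref{lem:treeops}.

By induction on $\theta$, we have $\theta^\bullet I=_\beta\rep\theta$. By induction on
$m$, we have $\cf{tick}^m\,\cf{stop}=_\beta\tup{I,k_m}$, where $k_0$ returns the state
and $k_{m+1}=\lambda c.k_m(\cf{step}\,I\,c)$. By Lemma \ref{lem:step}, $k_m\rep c$ is
convertible to the state reached from $c$ in $m$ steps. The term $\cf{exec}$ applies
$k_m$ to the initial configuration. Finally, the whole term is affine and has size
$O(|\theta|+m)$, which bounds the length of its reductions. \qed
\end{proof}

\subsection{A universal type}\label{subsec:universal}

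\emph{Combinatory terms} are the trees over $\{\cf B,\cf C,\cf K\}$. We read them as
untyped $\lambda$-terms, with $\cdot$ as application and
$$\cf B=\lambda xyz.x(yz),\qquad\cf C=\lambda xyz.xzy,\qquad\cf K=\lambda xy.x.$$
Every closed affine term is convertible to a combinatory term. This is obtained by
the usual \emph{bracket abstraction}. We set $[x]x=\cf{CKK}$, and $[x]t=\cf K\,t$ if $x$
does not occur in $t$. Otherwise, $[x](t\,u)$ is $\cf B\,t\,([x]u)$ if $x$ occurs in $u$,
and $\cf C\,([x]t)\,u$ if $x$ occurs in $t$. Note that no subterm is copied.

\begin{lem}\label{lem:bck}
There is a tree machine with labels $\cf B,\cf C,\cf K,\cf t,\cf f,\cf{nil}$, and with
two states $\cf t,\cf f$ that it never leaves, which has the following property. Let
$\theta$ be a combinatory term with $\ell$ leaves. If $\theta=_\beta\cf{true}$ (resp.\
$\cf{false}$), then on input $(\theta\cdot\cf t)\cdot\cf f$ the machine enters the state
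$\cf t$ (resp.\ $\cf f$) within $6\ell+2$ steps.
\end{lem}
\begin{proof}
We implement head reduction with a stack. There are three registers $h,\pi,x$, and the
initial state is $\cf{ev}$. In the following table, $c\in\{\cf B,\cf C,\cf K\}$, and the
assignments of a line are simultaneous.
\begin{center}
\begin{tabular}{llll}
state & test & action & next state\\\hline
$\cf{ev}$ & $h=u\cdot v$ & $h:=u,\ \pi:=v\cdot\pi$ & $\cf{ev}$\\
$\cf{ev}$ & $h=c$ & & $c_1$\\
$\cf{ev}$ & $h\in\{\cf t,\cf f\}$ & & $h$\\
$c_1$ & $\pi=u\cdot\pi'$ & $h:=u,\ \pi:=\pi'$ & $c_2$\\
$c_2$ & $\pi=u\cdot\pi'$ & $x:=u,\ \pi:=\pi'$ & $c_3$, or $\cf{ev}$ if $c=\cf K$\\
$\cf B_3$ & $\pi=u\cdot\pi'$ & $\pi:=(x\cdot u)\cdot\pi',\ x:=\cf{nil}$ & $\cf{ev}$\\
$\cf C_3$ & $\pi=u\cdot\pi'$ & $\pi:=u\cdot(x\cdot\pi'),\ x:=\cf{nil}$ & $\cf{ev}$
\end{tabular}
\end{center}
In all other cases the configuration is unchanged.

In state $\cf{ev}$, the register $\pi$ holds a list of trees $u_1,\dots,u_k$. We associate
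with the configuration the $\lambda$-term $h\,u_1\dots u_k$, where $\cf t$ and $\cf f$ are
free variables. From one visit of $\cf{ev}$ to the next, this term is preserved up to
conversion.

Let $\alpha$ be the number of binary nodes in $h,u_1,\dots,u_k$, and $\chi$ the number of
combinators. The first line takes one step and decreases $\alpha$ by one. Contracting a
combinator takes at most four steps, decreases $\chi$, and increases $\alpha$ by at most
one. So $\alpha+5\chi$ decreases by at least the number of steps taken. Its initial value
is $6\ell+1$.

Hence, within $6\ell+1$ steps, the machine is in state $\cf{ev}$ with $h$ equal to
$\cf t$, to $\cf f$, or to a combinator that lacks arguments. Suppose
$\theta=_\beta\cf{true}$. Then $h\,u_1\dots u_k$ is convertible to the variable $\cf t$.
By confluence, it cannot have head variable $\cf f$ and cannot reduce to an abstraction.
So $h=\cf t$, and one more step concludes. The case of $\cf{false}$ is symmetric. \qed
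\end{proof}

\begin{thm}[Universal type]\label{thm:universal}
In \MALw, there are a closed type $\ty U$ and closed terms
$$\widehat{\cf B},\widehat{\cf C},\widehat{\cf K}:\ty U,\qquad
\cf{app}:\ty U\lo\ty U\lo\ty U,\qquad\cf{obs}:\ty U\lo\ty{Bool}$$
with the following property. Extend the translation to all combinatory terms by
$\widehat{\theta\cdot\theta'}=\cf{app}\,\widehat\theta\,\widehat{\theta'}$. If
$\theta=_\beta b$ with $b\in\{\cf{true},\cf{false}\}$, then $\cf{obs}\,\widehat\theta$
reduces to $b$ in $O(|\theta|)$ steps.
\end{thm}
\begin{proof}
We apply Theorem \ref{thm:realtime} to the machine of Lemma \ref{lem:bck}. An element of
$\ty U$ is a code together with the steps that pay for its evaluation, much as data carry
their own resources in Hofmann's system \cite{Hofmann}. Let $\cf{out}:[Q]\lo\ty{Bool}$
test whether a state is $\cf t$. We set
\begin{align*}
\ty U&=\ty{Tree}\otimes(\ty{Count}\lo\ty{Count})\\
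\widehat c&=\tup{\cf{lf}\,c,\ \cf{tick}^6}\qquad(c\in\{\cf B,\cf C,\cf K\})\\
\cf{app}&=\lambda x\,x'.\,\Let{\tup{t,g}}{x}\Let{\tup{t',g'}}{x'}
 \tup{\cf{nd}\,t\,t',\ \lambda j.\,g\,(g'j)}\\
\cf{obs}&=\lambda x.\,\Let{\tup{t,g}}{x}\\
&\qquad\cf{out}\,\bigl(\cf{exec}\,(\cf{nd}\,(\cf{nd}\,t\,(\cf{lf}\,\cf t))\,
 (\cf{lf}\,\cf f))\,(g\,(\cf{tick}^2\,\cf{stop}))\bigr).
\end{align*}
If $\theta$ has $\ell$ leaves, then
$\widehat\theta=_\beta\tup{\theta^\bullet,\cf{tick}^{6\ell}}$, by induction on $\theta$. So
$\cf{obs}\,\widehat\theta$ runs the machine for $6\ell+2$ steps on
$(\theta\cdot\cf t)\cdot\cf f$, and returns $b$ by Lemma \ref{lem:bck}. This term is affine
and has size $O(|\theta|)$. \qed
\end{proof}

\begin{rmk}
The term $\theta$ is subject to no typing discipline, and the five terms of the theorem
are fixed once and for all. No such terms exist in \MALii. If they did, a finite model
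would identify the translations of two of the tapes $\lfloor1^n\rfloor$. But the
translation of a test from Theorem \ref{thm:infinite}, followed by $\cf{obs}$, separates
them.
\end{rmk}

\subsection{Elimination of fixpoints}

\begin{thm}\label{thm:elim}
Let $t$ be a closed stratified term that decides a language $L$. For instance, $t$ may be
typed with arbitrary type fixpoints. Then $L$ is decided by a closed term
$t':\bang\ty{Str}\lo\bang\bang\ty{Bool}$ of \EALw\ such that
$\|t'\|_w=O(\|t\|_w)$. Moreover, $t'\,\bang\overline w$ has a reduction to normal form of
length $O(\|t\|_w)$.
\end{thm}
\begin{proof}
Let $E$ be given by Lemma \ref{lem:residue}. Its subterms $W(u_0,u_1)$ are closed. So we
can apply bracket abstraction to $E$, treating them as constants, and do the same
recursively in their arguments. We obtain an expression $\xi$ of the grammar
$$\xi::=\cf B\mid\cf C\mid\cf K\mid\xi\cdot\xi\mid W(\xi,\xi).$$
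Each word $w$ turns $\xi$ into a combinatory term $\xi[w]$, by
$$W(\xi_0,\xi_1)[w]=\cf B\;\xi_{w_1}[w]\;
\bigl(\cdots(\cf B\;\xi_{w_n}[w]\;(\cf{CKK}))\bigr).$$
By induction on the nesting of $W$, we have $\xi[w]=_\beta E^w$ and
$|\xi[w]|=O(|E^w|)$. For the second claim, note that both sizes are a constant plus the
contributions of the outermost occurrences of $W$, and that bracket abstraction does not
copy these occurrences. On both sides, an occurrence contributes, up to a constant factor,
one plus the sum over $i\leq n$ of the size of its expanded argument of index $w_i$.

With $v:\ty{Str}$ in $\Theta$, we now define a term $\xi^\dagger:\bang\ty U$:
\begin{align*}
c^\dagger&=\bang\widehat c\\
(\xi\cdot\xi')^\dagger&=\Let{\bang x}{\xi^\dagger}\Let{\bang x'}{\xi'^\dagger}
 \bang(\cf{app}\,x\,x')\\
W(\xi_0,\xi_1)^\dagger&=\Let{\bang x_0}{\xi_0^\dagger}\Let{\bang x_1}{\xi_1^\dagger}\\
&\qquad\Let{\bang h}{v\;\bang(\cf{app}\,(\cf{app}\,\widehat{\cf B}\,x_0))\;
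 \bang(\cf{app}\,(\cf{app}\,\widehat{\cf B}\,x_1))}\bang(h\,\widehat{\cf{CKK}}).
\end{align*}
Here $v$ is used at the type $\ty U$. By induction on $\xi$, the shallow normal form of
$\xi^\dagger[\overline w/v]$ is a box $\bang u$. The term $u$ is affine, contains no box,
has size $O(|\xi[w]|)$, and is convertible to $\widehat{\xi[w]}$. We set
$$t'=\lambda\bang v.\,\bang\bigl(\Let{\bang x}{\xi^\dagger}\bang(\cf{obs}\,x)\bigr).$$
The shallow normal form of $t'\,\bang\overline w$ is $\bang\bang(\cf{obs}\,u)$, and it is
reached in a number of steps independent of $w$. By Theorem \ref{thm:universal},
$\cf{obs}\,u$ reduces to the same Boolean as $E^w$. It is affine and has size
$O(|E^w|)=O(\|t\|_w)$, which gives both bounds. \qed
\end{proof}

We can now refine Theorem \ref{thm:ptime} degree by degree.

\begin{thm}\label{thm:degree}
For every language $L$ and every integer $d\geq1$, the following are equivalent, where $n$
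is the length of the input:
\begin{enumerate}
\item $L$ is decided by a term of \EALw\ of type $\bang\ty{Str}\lo\bang\bang\ty{Bool}$
and of weight $O(n^d)$.
\item $L$ is decided by an untyped stratified term of weight $O(n^d)$.
\item $L$ is decided by a tree machine in time $O(n^d)$.
\end{enumerate}
\end{thm}
\begin{proof}$ $
\begin{itemize}
\item $(1)\Rightarrow(2)$ Typable terms are stratified.

\item $(2)\Rightarrow(3)$ Take $\xi$ as in the previous proof. By induction on $\xi$, we
build a tree machine routine that preserves the input $w$ and writes $\xi[w]$ in a register
in $O(|\xi[w]|)$ steps. Constants and applications are immediate.

For $W(\xi_0,\xi_1)$, we move the letters of $w$ one at a time onto two private registers,
and restore $w$ from one of them. This takes $O(n+1)$ steps, and $n+1$ is at most the size
of the result. Starting from $\cf{CKK}$, we then pop $w_n,\dots,w_1$ from the other register.
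For each letter $a$, we call the routine of $\xi_a$ and replace the current result $\theta$
by $\cf B\;\xi_a[w]\;\theta$.

It remains to run the machine of Lemma \ref{lem:bck}. The total time is
$O(|\xi[w]|)=O(n^d)$.

\item $(3)\Rightarrow(1)$ Suppose the machine answers within $c(n+2)^d$ steps, and let
$\cf{out}$ test for its accepting state. By Theorem \ref{thm:realtime} and (\ref{eq:it}),
$L$ is decided by
\begin{align*}
\lambda\bang v.\,\bang\bigl(
 &\Let{\bang l}{v\;\bang(\cf{nd}\,(\cf{lf}\,0))\;\bang(\cf{nd}\,(\cf{lf}\,1))}\\
 &\Let{\bang k}{\cf{it}_d(\bang(\cf{tick}^c))}
 \bang(\cf{out}\,(\cf{exec}\,(l\,(\cf{lf}\,\cf{nil}))\,(k\,\cf{stop})))\bigr).
\end{align*}
Here $v$ is used at the types $\ty{Tree}$ and $\ty{Count}$. Under shallow reduction, each
$\cf{it}$ multiplies the size of a box by $O(n+2)$. So the weight is $O(n^d)$. \qed
\end{itemize}
\end{proof}

\section{Conclusion}

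We have determined what quantifiers contribute to the elementary calculus at depth two. The
kind $o$ gives the regular languages \cite{NguyenEAL}, and the kind $o\to o$ gives all of
polynomial time. The full system gives every weight bound that an untyped decision program
can achieve, up to a constant factor. The source of this power is exponential-free: an
equation between constructors can be copied, and can describe data of unbounded size.

Several questions remain open.

\subtitle{The recursor} Section \ref{sec:countdown} uses the recursor only for the pairing of
Lemma \ref{lem:pairing}. We do not know whether a universal type exists when kinds are
generated by $o$ alone.

\subtitle{Hierarchy theorems} Baillot \cite{Baillot} and Brunel \cite{Brunel} ask for a purely
logical proof of a separation such as $\mathbf P\subsetneq\mathbf{EXP}$, and Brunel points to
the lack of a typed, step-bounded evaluator as the obstacle. Theorem \ref{thm:realtime} and
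Lemma \ref{lem:bck} provide such an evaluator for affine combinators inside \MALw. We have not
carried out the diagonalization itself, and we claim no new separation of complexity classes.

\subtitle{Semantics} Finite models explain the expressive power of the second-order calculus.
Theorem \ref{thm:infinite} rules them out at higher kinds. It would be interesting to describe
the observational quotient of a type such as $\ty{Tape}$, and to know whether equivalence is
decidable at each fixed type of \MALiii.

\end{document}
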